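\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Coupling via the Ricci identity]{Coupling conformal Killing forms and twistor spinors via the Ricci identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N10, 53C18, 53C27}
\keywords{BGG-equations, conformal Killing forms, twistor spinors, almost Einstein scales}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\ph}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
Hammerl determined when the invariant couplings between almost Einstein scales, conformal Killing forms and twistor spinors produce new solutions. His argument rests on the prolongation connection of a first BGG-operator. We obtain his necessary and sufficient conditions, in every dimension $n\geq3$ and every signature, from two contractions of the Ricci identity and the Leibniz rule. For twistor spinors we find the obstruction together with its coefficient. The general coupling formula for $|1|$-graded geometries is also derived without prolongation.
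\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $M$ be a conformal manifold of dimension $n\geq 3$ and arbitrary signature, with a spin structure whenever spinors occur. Almost Einstein scales, conformal Killing forms and twistor spinors on $M$ solve three overdetermined systems $\Theta_0\si=0$, each given by the first operator of a BGG-sequence, \cite{CSS,CD}. Two solutions can be combined by an invariant bilinear differential operator, called a coupling map, and one asks when the outcome is again a solution.

Coupling maps are instances of the cup products of \cite{CD}. For conformal Killing forms, curvature conditions were derived in \cite{GS} from an invariant prolongation of the equation. The main result of Hammerl's paper \cite{H} is a necessary and sufficient coupling criterion. It consists of a formula for $|1|$-graded parabolic geometries (Proposition 2.3 there) and of explicit conditions on the Weyl tensor for the wedge, contraction and Clifford couplings (Propositions 3.1, 3.3, 3.5 and 3.6). The formula is phrased in terms of the prolongation connection of \cite{HSSS}. To evaluate it one needs the lowest homogeneous part of that connection, which is found in \cite{H08} by decomposing a chain space into irreducible components and inverting the Kostant Laplacian on them. Further curvature computations, mostly omitted in \cite{H}, then lead to the conditions. A direct treatment of the Clifford coupling is given in \cite{E}, for vanishing Weyl tensor and for normal solutions on Einstein manifolds.

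We prove the whole criterion without prolongation, and the proof of the explicit conditions uses neither tractors nor representation theory. Its ingredients are known. Contracting the Ricci identity of a conformal Killing form is classical, \cite{K,S}, and the reduction of the integrability conditions to the Weyl tensor appears in \cite{GS,B}. Our quantities $A_a$ and $B_a$ are two slots of a tractor derivative, cf.\ \cite{L,GS}, and the cancellation of the terms containing the Dirac operator in the Clifford coupling occurs in \cite{E}. The simplification is that the Ricci identity, written in terms of $A_a$ and $B_a$, can be solved for them in a few lines, and that no other information about the form is needed.

\subsection{Outline}
In section \ref{secgen} we derive the general coupling formula, which is the formal part of the criterion.

In section \ref{secconf} we prove the explicit conditions, Propositions \ref{propwedge}, \ref{propcontr} and \ref{propcliff}. These proofs are independent of section \ref{secgen}. Section \ref{seccomp} checks that our maps are the ones defined by tractors in \cite{H}, and records some misprints in the formulas displayed there. Numbers refer to the arXiv version of \cite{H}. Its application to generic twistor spinors is not discussed.

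\section{BGG-equations and coupling}\label{secgen}

\subsection{First BGG-operators}
We recall the standard setting, \cite{CS,CSS}. Take a $|1|$-graded parabolic geometry of type $(G,P)$ and choose a Weyl structure. The tractor bundle of a $G$-representation $V$ is then graded, $\mathcal V=\mathcal V_0\oplus\dots\oplus\mathcal V_N$, with projection $\Pi_0$ onto $\HH_0=\mathcal V_0$. The tractor connection $\na$ and its exterior derivative $d^\na$ are each the sum of the algebraic Kostant differential $\pa$, which lowers the degree by one, and of terms which do not lower it. The codifferential $\pa^*$ raises the degree by one. There is a graded decomposition
\[
T^*M\otimes\mathcal V=\im\pa\oplus\HH_1\oplus\im\pa^*,\qquad \ker\pa^*=\HH_1\oplus\im\pa^*,
\]
and $\pa^*\pa$ is invertible on $\im\pa^*$. Let $\pi$ be the projection onto $\HH_1$. Every $\si\in\Gamma(\HH_0)$ has a unique lift $s=L_0\si$ with $\pa^*\na s=0$, and $\Theta_0\si=\pi\na s$. We write $d^\na\na s=K\bullet s$ for the action of the Cartan curvature.

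On sections of $\im\pa^*$ the operator $\pa^*d^\na$ differs from $\pa^*\pa$ by terms that raise the degree, so a finite geometric series inverts it. Following \cite{CD} we put $Q=(\pa^*d^\na)^{-1}\pa^*$.

\subsection{Coupling maps}
A $G$-equivariant bilinear map $V\times V'\to W$ induces a parallel map $\mathbf C$ of tractor bundles. The coupling of $\si$ and $\si'$ is
\[
\eta=\Pi_0\mathbf C(s,s'),\qquad s=L_0\si,\quad s'=L_0\si'.
\]
Assume that $\Theta_0^W$ has order one, that is, $\HH_1^W\subset T^*M\otimes\mathcal W_0$. By Kostant's theorem $\pi$ is then the projection to the highest weight part of $T^*M\otimes\mathcal W_0$ which is used in \cite{H}.

\begin{prop}\label{propgen}
If $\Theta_0^V\si=0$ and $\Theta_0^{V'}\si'=0$, then $\na s=Q(K\bullet s)$, likewise for $s'$, and
\[
\Theta_0^W\eta=\pi\bigl(\mathbf C(Q(K\bullet s),s')+\mathbf C(s,Q(K\bullet s'))\bigr).
\]
\end{prop}

\begin{proof}
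The equation for $\si$ says that $\na s$ lies in $\im\pa^*$, so $\na s=Qd^\na\na s=Q(K\bullet s)$. If $u\in\Gamma(\mathcal W)$ has $\Pi_0u=0$, then the degree zero part of $\na u$ lies in $\im\pa$, and hence $\pi\na u=0$. Thus $\Theta_0^W\eta=\pi\na t$ for every lift $t$ of $\eta$. Take $t=\mathbf C(s,s')$ and apply the Leibniz rule.
\end{proof}

\begin{rem}
If $s$ is parallel for some connection $\na+\Psi$, then $Q(K\bullet s)=-\Psi s$. For the prolongation connections this gives \cite[Proposition 2.3]{H}. The Leibniz step is the same as there, and the operator $Q$ of \cite{CD} replaces the existence theorem of \cite{HSSS}.
\end{rem}

\section{Coupling of forms and spinors}\label{secconf}

Fix a metric $g$ in the conformal class and use it to trivialize densities and to move abstract indices. The curvature of its Levi-Civita connection $D$ splits into Weyl and Schouten tensor,
\[
R_{abcd}=C_{abcd}+2g_{c[a}\PP_{b]d}-2g_{d[a}\PP_{b]c},\qquad [D_a,D_b]v^c=R_{ab}{}^c{}_dv^d.
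\]
Let $\ep_a$ and $\io_a$ be exterior and interior multiplication. Then $\io_a\ep_b+\ep_b\io_a=g_{ab}$, and on $j$-forms $\ep^a\io_a=j$ and $\io^a\ep_a=n-j$. On forms we have $[D_a,D_b]=R_{abcd}\ep^c\io^d$. With $C_{ab}:=C_{abcd}\ep^c\io^d$ this reads
\begin{equation}\label{ricci}
[D_a,D_b]=C_{ab}+\PP_{bc}(\io_a\ep^c+\ep_a\io^c)-\PP_{ac}(\io_b\ep^c+\ep_b\io^c).
\end{equation}
We need three contractions of $C_{ab}$. Since $C$ is trace-free and satisfies the first Bianchi identity, they are
\begin{equation}\label{EF}
\begin{gathered}
E_a:=\ep^bC_{ab}=\tfrac12C_{bcda}\ep^b\ep^c\io^d,\qquad
F_a:=\io^bC_{ab}=\tfrac12C_{abcd}\ep^b\io^d\io^c,\\
\Om:=\ep^aF_a=\tfrac12C_{abcd}\ep^a\ep^b\io^d\io^c.
\end{gathered}
\end{equation}
For a $k$-form $\si$ the first two have the components
\begin{equation}\label{EFind}
\begin{aligned}
(E_c\si)_{a_0\cdots a_k}&=\tfrac{k(k+1)}2\,C_{[a_0a_1}{}^p{}_{|c}\si_{p|a_2\cdots a_k]},\\
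(F_c\si)_{a_2\cdots a_k}&=\tfrac{k-1}2\,C_{c[a_2}{}^{pq}\si_{|pq|a_3\cdots a_k]}.
\end{aligned}
\end{equation}

\subsection{The equations and their Ricci identities}

\subsubsection{Conformal Killing forms and almost Einstein scales}
For one-forms with values in forms we write $S_a\equiv T_a$ if $S_a-T_a=\io_a\alpha+\ep_a\beta$ for some forms $\alpha,\beta$. Equivalently, $S$ and $T$ have the same component with vanishing alternation and trace. This is the relation $\overset{\odot}{=}$ of \cite{H}. The \emph{conformal Killing equation} for a $k$-form $\si$ is $D_a\si\equiv0$, that is,
\begin{equation}\label{cke}
D_a\si=\io_a\mu+\ep_a\nu,\qquad \mu=\tfrac1{k+1}\ep^aD_a\si,\quad \nu=\tfrac1{n-k+1}\io^aD_a\si.
\end{equation}
We put
\begin{equation}\label{AB}
A_a=D_a\mu+\PP_{ab}\ep^b\si+\ep_a\rho,\qquad B_a=D_a\nu+\PP_{ab}\io^b\si-\io_a\rho,
\end{equation}
where the $k$-form $\rho$ is chosen such that $\io^aA_a=\ep^aB_a$. There is exactly one such $\rho$, because $\io^a\ep_a+\ep^a\io_a=n$.

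For $k=0$ equation \eqref{cke} always holds, $B_a=0$, and $A_a$ is the trace-free part of $DD\si+\PP\si$. One calls $\si$ an \emph{almost Einstein scale} if $A_a=0$. By a \emph{solution of degree $k$} we mean an almost Einstein scale if $k=0$, and a conformal Killing $k$-form if $1\leq k\leq n-1$. In degree $0$, terms with $k$ in the denominator and terms in which $\si$ is contracted with $C$ are to be omitted.

\begin{lem}\label{lemform}
A solution of degree $k$ satisfies
\[
A_a=\tfrac1k\bigl(E_a\si-\tfrac1n\ep_a\Om\si\bigr),\qquad
B_a=\tfrac1{n-k}\bigl(F_a\si-\tfrac1n\io_a\Om\si\bigr).
\]
\end{lem}

\begin{proof}
For $k=0$ all terms vanish, so let $k\geq1$. Inserting \eqref{cke} into \eqref{ricci} gives
\[
C_{ab}\si=\io_bA_a+\ep_bB_a-\io_aA_b-\ep_aB_b,
\]
since the terms with $\rho$ on the right cancel. As $\mu$ is closed, $\nu$ is coclosed and $\PP$ is symmetric, we have $\ep^aA_a=0$ and $\io^aB_a=0$. Write $\theta=\io^aA_a=\ep^aB_a$. Applying $\ep^b$ and $\io^b$ yields
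\[
E_a\si=kA_a+\ep_a\theta,\qquad F_a\si=(n-k)B_a+\io_a\theta.
\]
Applying $\ep^a$ to the last equation gives $\Om\si=n\theta$.
\end{proof}

\subsubsection{Twistor spinors}
Spinors may be real or complex. We use the relation $\ga_a\ga_b+\ga_b\ga_a=-2g_{ab}$ and identify forms with Clifford elements, so that a wedge product of orthogonal vectors is their Clifford product. For a $j$-form $\ph$ one has
\begin{equation}\label{cliff}
\ga_a\ph=(\ep_a-\io_a)\ph,\qquad \ph\ga_a=(-1)^j(\ep_a+\io_a)\ph.
\end{equation}
The Weyl tensor acts on spinors by $\kappa_{ab}=-\frac14C_{abcd}\ga^c\ga^d$, and $C_{ab}\ph=\kappa_{ab}\ph-\ph\kappa_{ab}$. The symmetries of $C$ give $\ga^b\kappa_{ab}=0$ and, by \eqref{EF},
\begin{equation}\label{alg}
\ep^aE_a=\io^aF_a=0,\qquad \io^aE_a=\Om,\qquad \io_a\Om=\Om\io_a+2F_a.
\end{equation}
A spinor field $\chi$ is a \emph{twistor spinor} if $D_a\chi=\ga_a\psi$ for some $\psi$, which is then $-\frac1n\ga^aD_a\chi$. Part (i) of the next lemma is classical, \cite{BFGK}.

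\begin{lem}\label{lemspin}
Let $\chi$ be a twistor spinor and $\ph$ an arbitrary form. Then
\begin{enumerate}
\item[(i)] $D_a\psi=\frac12\PP_{ab}\ga^b\chi$ and $\kappa_{ab}\chi=0$;
\item[(ii)] $(E_a\ph)\cdot\chi=(F_a\ph)\cdot\chi$ and $\ga^a(F_a\ph)\cdot\chi=0$;
\item[(iii)] $(\ep_a\Om\ph)\cdot\chi=(\io_a\Om\ph)\cdot\chi=2(F_a\ph)\cdot\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z_a=D_a\psi-\frac12\PP_{ab}\ga^b\chi$. The Ricci identity $[D_a,D_b]\chi=-\frac14R_{abcd}\ga^c\ga^d\chi$ becomes $\ga_bZ_a-\ga_aZ_b=\kappa_{ab}\chi$. Multiplication by $\ga^b$ gives $(2-n)Z_a+\ga_a\ga^bZ_b=0$, and a further multiplication by $\ga^a$ gives $\ga^bZ_b=0$. Hence $Z_a=0$, and (i) follows.

By \eqref{cliff} and (i),
\[
(E_a\ph-F_a\ph)\cdot\chi=\ga^b(\kappa_{ab}\ph-\ph\kappa_{ab})\cdot\chi=0.
\]
By \eqref{alg}, $\ga^a(F_a\ph)=\Om\ph=-\ga^a(E_a\ph)$. So $(\Om\ph)\cdot\chi=0$ for every form $\ph$, and (ii) holds. The two equalities in (iii) now follow from $\ga_a(\Om\ph)\cdot\chi=0$ and $(\Om\io_a\ph)\cdot\chi=0$.
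\end{proof}

\subsection{Coupling conditions}
Let $\si$ and $\si'$ be solutions of degrees $k$ and $k'$. Primes mark the quantities that belong to $\si'$.

\subsubsection{Wedge coupling}
The wedge coupling is the form of degree $m=k+k'+1$ given by
\begin{equation}\label{wedge}
\eta=\si\wedge\mu'-(-1)^k\mu\wedge\si'.
\end{equation}

\begin{prop}\label{propwedge}
One has
\[
D_a\eta\equiv\tfrac1{k'}\,\si\wedge E_a\si'-\tfrac{(-1)^k}{k}\,(E_a\si)\wedge\si'.
\]
Hence $\eta$ satisfies the conformal Killing equation if and only if
\begin{multline*}
(-1)^{k+1}C_{[a_1a_2}{}^p{}_{|c}\si_{p|a_3\cdots a_{k+1}}\si'_{a_{k+2}\cdots a_m]}\\
+\si_{[a_1\cdots a_k}C_{a_{k+1}a_{k+2}}{}^p{}_{|c}\si'_{p|a_{k+3}\cdots a_m]}\equiv0.
\end{multline*}
\end{prop}

\begin{proof}
A wedge product with a factor $\ep_a\beta$ is $\equiv0$. By \eqref{cke}, the terms of $D_a\eta$ in which $\si$ or $\si'$ is differentiated therefore reduce to $\io_a(\mu\wedge\mu')\equiv0$. In the other two terms we insert \eqref{AB}. The Schouten terms cancel, so
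\[
D_a\eta\equiv\si\wedge A'_a-(-1)^kA_a\wedge\si'.
\]
Lemma \ref{lemform} gives the formula. By \eqref{EFind} its right side is $m!/(2\,k!\,k'!)$ times the displayed tensor.
\end{proof}

\subsubsection{Contraction coupling}
For a $j$-form $\ph$ let $\omega\mapsto\ph\hook\omega$ be the adjoint of $\beta\mapsto\ph\wedge\beta$, so that $(\ph\hook\omega)_{a\cdots}=\frac1{j!}\ph^{p_1\cdots p_j}\omega_{p_1\cdots p_ja\cdots}$. The adjoints of the rules for wedge products are
\begin{equation}\label{hook}
\begin{aligned}
(\ep_a\ph)\hook\omega&=\ph\hook\io_a\omega=(-1)^j\io_a(\ph\hook\omega),\\
\ph\hook\ep_a\omega&=(\io_a\ph)\hook\omega+(-1)^j\ep_a(\ph\hook\omega).
\end{aligned}
\end{equation}
For $k'>k$ the contraction coupling is the form of degree $m=k'-k-1$ given by
\begin{equation}\label{contr}
\eta=\mu\hook\si'-\si\hook\nu'.
\end{equation}

\begin{prop}\label{propcontr}
One has
\[
D_a\eta\equiv\tfrac1k\,(E_a\si)\hook\si'-\tfrac1{n-k'}\,\si\hook F_a\si'.
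\]
Hence $\eta$ satisfies the conformal Killing equation if and only if
\begin{multline*}
(n-k')C^{p_0p_1}{}_{qc}\si^{qp_2\cdots p_k}\si'_{p_0\cdots p_ka_1\cdots a_m}\\
-(k'-1)\si^{p_1\cdots p_k}C_{c[p_1}{}^{q_1q_2}\si'_{|q_1q_2|p_2\cdots p_ka_1\cdots a_m]}\equiv0.
\end{multline*}
\end{prop}

\begin{proof}
The terms of $D_a\eta$ in which $\si$ or $\si'$ is differentiated are
\[
\mu\hook(\io_a\mu'+\ep_a\nu')-(\io_a\mu+\ep_a\nu)\hook\nu',
\]
and this is $\equiv0$ by \eqref{hook}. In the other two terms we insert \eqref{AB}. By the first line of \eqref{hook} the Schouten terms cancel and the terms with $\rho,\rho'$ are $\equiv0$, so
\[
D_a\eta\equiv A_a\hook\si'-\si\hook B'_a.
\]
Lemma \ref{lemform} gives the formula, since the terms with $\Om$ drop out in the same way. By \eqref{EFind} its right side is $1/(2\,k!\,(n-k'))$ times the displayed tensor.
\end{proof}

\begin{rem}
For $m=0$ the conformal Killing equation and the condition are both empty, here as in \cite{H}. If $(k,k')=(0,1)$, then $\eta$ is the Lie derivative of the density $\si$ along a conformal Killing field, and is thus an almost Einstein scale. This second order property fails in higher degrees. On $S^2\times\mathbb R^3$, which is not Einstein, the forms $\si=x\,dy-y\,dx$ and $\si'=dx\wedge dy$ of the flat factor give $\eta=1$.
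\end{rem}

\subsubsection{Clifford coupling}
Let $\chi$ be a twistor spinor, $D_a\chi=\ga_a\psi$. Its coupling with $\si$ is the spinor field
\begin{equation}\label{cliffcoupl}
\eta=(\mu+\nu)\cdot\chi+2(-1)^k\si\cdot\psi.
\end{equation}

\begin{prop}\label{propcliff}
With $\zeta=(-1)^k(\nu-\mu)\cdot\psi-\rho\cdot\chi$ one has
\[
D_a\eta=\ga_a\zeta+\frac{n-2}{k(n-k)}\,(F_a\si)\cdot\chi,\qquad \ga^aD_a\eta=-n\zeta.
\]
Hence $\eta$ is always a twistor spinor for $k=0,1$. For $k\geq2$ it is a twistor spinor if and only if
\[
C_{ca_1}{}^{pq}\si_{pqa_2\cdots a_{k-1}}\ga^{[a_1}\cdots\ga^{a_{k-1}]}\chi=0.
\]
\end{prop}

\begin{proof}
By \eqref{cke}, \eqref{cliff} and Lemma \ref{lemspin}(i),
\begin{align*}
2(-1)^kD_a\si&=(-1)^k\ga_a(\nu-\mu)-(\mu+\nu)\ga_a,\\
2(-1)^k\si\cdot D_a\psi&=\PP_{ab}(\ep^b\si+\io^b\si)\cdot\chi.
\end{align*}
When we differentiate \eqref{cliffcoupl}, the two terms $\pm(\mu+\nu)\ga_a\psi$ therefore cancel, and \eqref{AB} leaves
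\[
D_a\eta=\ga_a\zeta+(A_a+B_a)\cdot\chi.
\]
For $k=0$ the last term vanishes. For $k\geq1$, Lemma \ref{lemform} and Lemma \ref{lemspin}(ii),(iii) give
\[
kA_a\cdot\chi=(n-k)B_a\cdot\chi=\bigl(1-\tfrac2n\bigr)(F_a\si)\cdot\chi.
\]
This proves the first formula, and the second follows from $\ga^a(F_a\si)\cdot\chi=0$. So $\eta$ is a twistor spinor exactly when $(F_a\si)\cdot\chi=0$. Finally $F_a\si=0$ for $k\leq1$, and for $k\geq2$ we use \eqref{EFind}.
\end{proof}

\begin{rem}
In \cite[Proposition 3.6]{H} the condition is imposed after projection to the kernel of Clifford multiplication. By Lemma \ref{lemspin}(ii) the expression already lies in that kernel, so the two conditions agree. They also hold automatically for $k=n-1$, since then $E_a\si=\frac12C_{bcda}\io^d\ep^b\ep^c\si=0$.
\end{rem}

\subsection{Comparison with the tractor description}\label{seccomp}
It remains to identify our three maps with those of \cite{H}. The metric $g$ splits the standard tractor bundle into $T^*M$ and the span of two null tractors $X,Y$ with inner product $1$. The tractor connection, \cite{BEG}, is given by
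\[
\na_aX=\ep_a1,\qquad \na_aY=\PP_{ab}\ep^b1,\qquad \na_a\ph=D_a\ph-Y\wedge\io_a\ph-\PP_{ab}X\wedge\io^b\ph
\]
for forms $\ph$ on $M$. For a solution $\si$ put
\[
s=Y\wedge\si+\mu+X\wedge Y\wedge\nu+X\wedge\rho,
\]
so that $\Pi_0s=\si$. Then $\na_as=A_a+X\wedge Y\wedge B_a+X\wedge\beta_a$ with $\beta_a$ taking values in $k$-forms on $M$. Up to sign, $\pa^*$ sends $u_a$ to $X\wedge\io^au_a-\ep^a(X\hook u_a)$. Thus $\pa^*\na s=\pm X\wedge(\io^aA_a-\ep^aB_a)=0$, which means $s=L_0\si$. One reads off that $\Pi_0(s\wedge s')$ is \eqref{wedge} and that $\Pi_0(s\hook s')$ is $(-1)^{k+1}$ times \eqref{contr}.

In the conventions of \cite{H} a spin tractor is a pair $(\tau,\chi)$ with projecting part $\chi$. A $j$-form $\ph$ and the tractors $X,Y$ send it to $((-1)^j\ph\cdot\tau,\ph\cdot\chi)$, $(\sqrt2\chi,0)$ and $(0,-\sqrt2\tau)$. The connection and the splitting operator are
\begin{align*}
\na_a(\tau,\chi)&=\bigl(D_a\tau+\tfrac1{\sqrt2}\PP_{ab}\ga^b\chi,\ D_a\chi+\tfrac1{\sqrt2}\ga_a\tau\bigr),\\
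L_0\chi&=\bigl(\tfrac{\sqrt2}n\ga^aD_a\chi,\ \chi\bigr).
\end{align*}
With $\eta$ and $\zeta$ as in Proposition \ref{propcliff} we obtain, in every degree,
\[
L_0\si\cdot L_0\chi=s\cdot(-\sqrt2\psi,\chi)=(-\sqrt2\zeta,\eta)=L_0\eta.
\]
By Lemma \ref{lemspin}(i) this tractor is parallel whenever $\eta$ is a twistor spinor. For $k=0,1$ this is the second assertion of \cite[Proposition 3.5]{H}.

\begin{rem}
Apart from constant factors and the numbering of indices, our formulas differ from the displays of \cite{H} in two respects. Both are misprints there.

First, the divergence terms in \cite[(12), (16)]{H} have the opposite sign. The computation above shows that the tractor definition produces our sign. For $k=1$ the printed sign would change \eqref{cliffcoupl} by a nonzero multiple of $(D^a\si_a)\chi$. On flat space this is not a twistor spinor if $\chi\neq0$ is constant and $D^a\si_a$ is not.

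Second, the alternation in the second term of Proposition \ref{propcontr} is missing in \cite[(13)]{H}, although it appears in the special case \cite[(14)]{H}. It cannot be dropped. On $S^2\times\mathbb R^3$ let $\ph=dy\wedge\mathrm{vol}_{S^2}$, $\si=dx$ and $\si'=dx\wedge\ph$, so that $\eta=0$. The expression without alternation is a nonzero multiple of $S_c{}^p\ph_{pa_1a_2}$, where $S$ is $1$ on $TS^2$ and $-1$ on $T\mathbb R^3$. This tensor is trace-free and not totally skew, hence $\not\equiv0$.
\end{rem}

\end{document}
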